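\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}

\begin{document}

\title[Polyharmonic inverse problems beyond order $m$]{Generic uniqueness for smooth perturbations of the polyharmonic operator of order less than $3m/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge 5$ and $m<k<3m/2$. We prove that a generic smooth perturbation of order $k$ of the operator $(-\Delta)^m$, on a bounded domain in $\R^n$, is determined by its Cauchy data among all smooth perturbations of order at most $k$. Neither smallness nor any tensor structure is assumed. The usual construction of complex geometric optics solutions fails as soon as $k>m$.
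\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Omega\subset\R^n$ be a bounded domain with $C^\infty$ boundary, and let $k<2m$. We write $\mathcal P_k$ for the set of operators
\[
\mathcal L=(-\Delta)^m+\sum_{|\beta|\le k}A_\beta(x)D^\beta,\qquad A_\beta\in C^\infty(\overline\Omega,\C),\quad D=i^{-1}\nabla,
\]
with the $C^\infty$ topology on the coefficients. The Cauchy data of $\mathcal L$ are
\[
\mathcal C_{\mathcal L}=\{(u,\p_{\mathbf n}u,\dots,\p_{\mathbf n}^{2m-1}u)|_{\p\Omega}:\ u\in H^{2m}(\Omega),\ \mathcal Lu=0\},
\]
where $\mathbf n$ is the outer normal. If the Dirichlet problem is uniquely solvable, this set is the graph of the Dirichlet--to--Neumann map. We shall not need that assumption. The inverse problem asks whether $\mathcal C_{\mathcal L}$ determines $\mathcal L$.

Krupchyk, Lassas and Uhlmann \cite{KLU} gave a positive answer for $k=1$, $m\ge2$, $n\ge 3$; see also \cite{KLU2}. Terms of higher order were subsequently recovered in \cite{GK,BG,BKS,BK}, and rough coefficients are treated in \cite{BFG}. All these works have $k\le m$. Sahoo and Salo \cite{SS} showed that the linearization of the problem at $(-\Delta)^m$ is injective for $k\le 2m-2$, and pointed out that the available Carleman estimates do not reach the nonlinear problem when $k>m$.

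There is a structural reason for this barrier. If $\zeta\cdot\zeta=0$, conjugation by $e^{\lambda\zeta\cdot x}$ turns $\Delta^m$ into $(2\lambda\zeta\cdot\nabla+\Delta)^m$, which acts on amplitudes with size $\lambda^m$, while the perturbation has size $\lambda^k$. For $k>m$ the perturbation therefore dominates. It splits the characteristic root into $m$ branches, with growth factors
\[
\exp(\lambda^\theta\varphi_j(x)),\quad j=1,\dots,m,\qquad \theta=\frac{k-m}{m},
\]
and an error of size $\mathcal O(\lambda^{-\infty})$ on one branch can be amplified exponentially on another.

In this paper we obtain uniqueness in this regime. Our main result is the following.

\begin{thm}\label{thm1}
Let $n\ge5$ and $m<k<3m/2$. There is a dense $G_\delta$ set $\mathcal G\subset\mathcal P_k$ with the following property. If $\mathcal L_1\in\mathcal G$, $\mathcal L_2\in\mathcal P_k$ and $\mathcal C_{\mathcal L_1}=\mathcal C_{\mathcal L_2}$, then $\mathcal L_1=\mathcal L_2$.
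\end{thm}

Only one of the two operators is generic. The other is arbitrary, and need not be close to the first. The bound $3m/2$ is the order up to which Protter's unique continuation theorem \cite{Pr} applies.

Theorem \ref{thm1} rests on a rigidity theorem with an explicit hypothesis. Place the origin outside $\overline\Omega$, and put $\nu(x)=x/|x|$ and $a(x,\zeta)=\sum_{|\beta|=k}A_\beta(x)\zeta^\beta$. For $s\in\C^n\setminus\{0\}$, let
\[
V_s=\{[\zeta]\in\C\mathbb P^{n-1}:\ \zeta\cdot\zeta=\zeta\cdot s=0\}.
\]
When $n\ge5$, this is an irreducible normal quadric of dimension $n-3$. We make the following assumptions at every $x\in\overline\Omega$.
\begin{itemize}
\item[\textbf{(G1)}] If $s\ne0$ and $\Im s\in\R\nu(x)$, then $a(x,\cdot)\not\equiv0$ on $V_s$, its zero divisor on $V_s$ has a component of multiplicity one, and $\zeta\cdot\nabla_xa(x,\zeta)$ does not vanish identically on any component of this divisor.
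\item[\textbf{(G2)}] There is $[\zeta]\in V_{\nu(x)}$ such that $a(x,\zeta)a(x,\bar\zeta)\neq0$ and $\mathfrak c(x,\zeta)>\mathfrak c(x,\bar\zeta)$, where $\mathfrak c(x,\zeta)=|\bar\zeta\cdot\nabla_xa(x,\zeta)|\,|a(x,\zeta)|^{1/m-1}$.
\end{itemize}
They involve only the $1$-jet of the coefficients of order $k$, and they hold for a dense set of operators with polynomial coefficients.

\begin{thm}\label{thm2}
Let $n\ge5$ and $m<k<3m/2$. Suppose that $\mathcal L_1\in\mathcal P_k$ has coefficients which are real analytic near $\overline\Omega$ and satisfy (G1) and (G2). If $\mathcal L_2\in\mathcal P_k$ and $\mathcal C_{\mathcal L_1}=\mathcal C_{\mathcal L_2}$, then $\mathcal L_1=\mathcal L_2$.
\end{thm}

Since $\mathcal L_2$ is merely smooth, this does not follow from boundary determination and analytic continuation. The main new idea is to use just one of the $m$ branches, namely the one whose growth factor is the most concave along the plane spanned by $\Re\zeta$ and $\Im\zeta$. For this branch we prove a Carleman estimate with no exponential loss. We apply it to beams concentrated on planes which barely meet the support of $\mathcal L_2-\mathcal L_1$. This gives the vanishing of weighted integrals over these planes, and the irrationality of the weights allows us to invert the resulting transform.

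Several ingredients come from earlier work. Complex geometric optics solutions go back to \cite{SU}, and convexified Carleman weights were used in \cite{KSU}. For beams concentrated on two-dimensional leaves, see \cite{DKLS}. A mixed Green kernel, which solves one equation in each variable, is central in the recent work on the anisotropic Calder\'on problem \cite{OAI,CJLT}. We use such a kernel too, but construct it directly by a telescoping sum. The continuation argument in Lemma \ref{lem_cont} is modelled on the use of Kashiwara's watermelon theorem in \cite{DKSU}. The passage from analytic to generic coefficients follows the strategy of \cite{StU}.

Let us also say what is not proved. We do not obtain uniqueness for every pair of smooth operators, and we do not cover $n\le4$ or $k\ge3m/2$. Genericity refers to complex coefficients: condition (G2) fails when $a$ is real.

Section \ref{sec_carl} contains the Carleman estimates. In Section \ref{sec_cgo} we construct the beams and transfer them from one operator to the other. Section \ref{sec_int} proves uniqueness in the interior. Boundary reconstruction and the proofs of both theorems are in Section \ref{sec_bdry}, and the density of (G1) and (G2) is checked in Appendix \ref{app}.

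\section{Carleman estimates}\label{sec_carl}

From now on $m<k<3m/2$, so that $m\ge3$, $k\ge4$ and $0<\theta<1/2$. We fix $L=4m+2n$. It is convenient to work with
\[
P=(-1)^m\mathcal L=\Delta^m-a(x,\p)+\text{terms of order less than }k.
\]
This changes $a$ by a nonzero constant factor, which does not affect (G1) and (G2). The transpose of $P$ is denoted by $P^t$, and $\|\cdot\|$ is the $L^2$ norm.

Let $\lambda$ be large and let $\Phi$ be a real weight with $|\nabla\Phi|+|\Phi''|\lesssim\lambda$. We put $\|f\|_s=\sum_{|\beta|\le s}\lambda^{-|\beta|}\|e^\Phi\p^\beta f\|$. For compactly supported $f$ and $v=e^\Phi f$, we have the elliptic estimate
\begin{equation}\label{ell}
\|f\|_{s+2}\lesssim\|f\|_0+\lambda^{-2}\|\Delta f\|_s,\qquad s=0,1,\dots,
\end{equation}
and the standard commutator inequality
\begin{equation}\label{comm}
\|e^\Phi\Delta f\|^2\ge4\int\Phi''\nabla v\cdot\nabla\bar v\,dx+\int\big(4\Phi''\nabla\Phi\cdot\nabla\Phi-\Delta^2\Phi\big)|v|^2dx.
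\end{equation}

\begin{prop}\label{prop_lin}
Let $X$ be a ball and let $P$ have bounded coefficients. Then
\[
\|e^{\eta\cdot x}w\|_{H^{2m}}\le\exp(C\langle\eta\rangle^{2\theta})\,\|e^{\eta\cdot x}Pw\|,\qquad w\in H_0^{2m}(X),\quad\eta\in\R^n.
\]
\end{prop}

\begin{proof}
It is enough to consider large $\lambda=|\eta|$. Take $\Phi=\eta\cdot x+M_0|x|^2/2$ with $1\le M_0\ll\lambda$. Then \eqref{comm} and \eqref{ell} give $\lambda M_0^{1/2}\|f\|_2\lesssim\|\Delta f\|_0$. Applying this to derivatives of $w$ and iterating, we get $(\lambda M_0^{1/2})^m\|w\|_{2m}\lesssim\|\Delta^mw\|_0$. The lower order terms are $\mathcal O(\lambda^k\|w\|_{2m})$, and are absorbed if $M_0$ is a large multiple of $\lambda^{2\theta}$. Removing the quadratic part of the weight costs a factor $e^{CM_0}$.
\end{proof}

By duality and interior regularity in a larger ball, it follows that $P$ and $P^t$ map $H^{2m}(\Omega)$ onto $L^2(\Omega)$ when the coefficients of $P$ are of class $C^L$.

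We next remove the exponential loss, for a special weight. Set
\[
\mu=\lambda^\theta,\qquad M=\lambda^{\theta+1/2}.
\]
Thus $(\lambda\mu)^m=\lambda^k$, $\mu^2\ll M\ll\lambda$ and $\mu M^{1/2}\ll\lambda$, each time with a gain of a power of $\lambda$. Let $\zeta\cdot\zeta=0$ and $|\zeta|^2=2$. Choose orthonormal coordinates $x=(x_1,x_2,y)$ in which $\zeta=e_1+ie_2$, and write $z=x_1+ix_2$, so that $\zeta\cdot\nabla=2\p_{\bar z}$. Where $a(x,\zeta)a(x,\bar\zeta)\ne0$, let $\alpha_1,\dots,\alpha_m$ be the $m$th roots of $a(x,\zeta)$, and let $\alpha_1',\dots,\alpha_m'$ be those of $a(x,\bar\zeta)$. We call $\alpha=\alpha_1$ \emph{extremal} if
\begin{equation}\label{extremal}
\Re\p_z\alpha<\Re\p_z\alpha_j\quad(2\le j\le m),\qquad\Re\p_z\alpha<\Re\p_{\bar z}\alpha_j'\quad(1\le j\le m).
\end{equation}

\begin{prop}\label{prop_carl}
Let $P$ have $C^L$ coefficients. Let $\alpha$ be extremal near the closure of the tube $\mathcal T=\{|z|<\rho,\ |y|<\rho'\}$, where $\rho\le1/4$, and let $\varphi\in C^4(\overline{\mathcal T})$ satisfy $4\p_{\bar z}\varphi=\alpha$. Put
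\begin{equation}\label{weight}
\Phi=-\lambda x_1-\mu\Re\varphi+M|y|^2(1+|z|^2).
\end{equation}
Then, for $\lambda$ large,
\[
\|w\|_0\le C\mu\lambda^{-k}\|Pw\|_1,\qquad w\in C_0^{2m+1}(\mathcal T).
\]
\end{prop}

\begin{proof}
We add $\tau|z|^2$ to $\Phi$, where $\tau$ is a large constant to be fixed at the end. The implied constants below do not depend on $\tau$ once $\lambda\ge\lambda(\tau)$. Write $\Phi=-\lambda x_1+\Psi$, so that $|\nabla\Psi|\lesssim\mu+M|y|$. Put $w_j=(\lambda\mu)^{-j}\Delta^jw$ and
\begin{gather*}
\mathcal F=\lambda^{-k}\|Pw\|_1,\qquad\mathcal N=\mathcal F+\sum_{j<m}\|w_j\|_0,\qquad\mathcal E=\sum_{j<m}\big(\|\nabla_yw_j\|_0+\lambda\|yw_j\|_0\big),\\
\mathcal D=\mathcal E+\mu\mathcal N,\qquad\mathcal R=\lambda\mathcal N+\mu\mathcal E+\lambda\mu\mathcal F.
\end{gather*}
Note that $\mu\mathcal D\lesssim\mathcal R$.

We first measure how far the frequencies of $w$ are from $\lambda\zeta$ and $\lambda\bar\zeta$. Since $\|w_m\|_1\lesssim\mathcal F+\|w\|_{k+1}$, repeated use of \eqref{ell} gives $\|w_j\|_{2m+1-2j}\lesssim\mathcal N$ for $0\le j\le m$. Let $j<m$. Applying \eqref{ell} to $\nabla_yw_j$ and $yw_j$, we get $\|\nabla_yw_j\|_1+\lambda\|yw_j\|_1\lesssim\mathcal D$. The function $v=e^\Phi w_j$ satisfies
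\[
(\Delta+2\lambda\p_1+\lambda^2)v=e^\Phi\Delta w_j+2\nabla\Psi\cdot\nabla v+(\Delta\Psi+2\lambda\p_1\Psi-|\nabla\Psi|^2)v.
\]
The right hand side has norm $\mathcal O(\lambda\mathcal D)$, and by Plancherel's theorem the left hand side has norm at least $2\lambda\|\p_1v\|$. Using \eqref{ell} once more, we obtain $\|(\p_1-\lambda)w_j\|_1\lesssim\mathcal D$. The identity
\[
\p_2^2+\lambda^2=\Delta-\Delta_y-(\p_1+\lambda)(\p_1-\lambda)
\]
then gives $\|(\p_2^2+\lambda^2)w_j\|_0\lesssim\lambda\mathcal D$. Consequently $w_j=w_j^++w_j^-$, where $w_j^\pm=(w_j\mp i\lambda^{-1}\p_2w_j)/2$ satisfy
\begin{equation}\label{defect}
\|(\nabla-\lambda\zeta)w_j^+\|_0+\|(\nabla-\lambda\bar\zeta)w_j^-\|_0\lesssim\mathcal D.
\end{equation}
For $j=0$, \eqref{ell} shows that \eqref{defect} also holds in the norm $\|\cdot\|_{k-1}$. Hence
\[
\|\lambda^{-k}a(x,\p)w_0^+-a(x,\zeta)w_0^+\|_0\lesssim\mathcal D/\lambda.
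\]

It follows that $\mathbf w=(w_0^+,\dots,w_{m-1}^+)$ satisfies $\|\Delta\mathbf w-\lambda\mu\,\mathsf C(x)\mathbf w\|_0\lesssim\mathcal R$, where $\mathsf C$ is the companion matrix of the polynomial $t^m-a(x,\zeta)$. Diagonalize $\mathsf C$ by a matrix $\mathsf S(x)$, and put $Y=\mathsf S\mathbf w$. The commutator with $\Delta$ contributes $\mathcal O(\lambda\mathcal N)$, so
\[
\|(\Delta-\lambda\mu\alpha_j)Y_j\|_0\lesssim\mathcal R,\qquad\|(\nabla-\lambda\zeta)Y_j\|_0\lesssim\mathcal D,\qquad 1\le j\le m.
\]
Choose $\varphi_j\in C^4(\overline{\mathcal T})$ with $4\p_{\bar z}\varphi_j=\alpha_j$, and let $h=e^{-\mu\varphi_j}Y_j$ and $\Phi_j=\Phi+\mu\Re\varphi_j$. Then
\[
e^{\mu\varphi_j}\Delta h=(\Delta-\lambda\mu\alpha_j)Y_j-2\mu\nabla\varphi_j\cdot(\nabla-\lambda\zeta)Y_j+\mathcal O(\mu^2)Y_j,
\]
so $\|e^{\Phi_j}\Delta h\|\lesssim\mathcal R$. Moreover, $v=e^{\Phi_j}h$ satisfies
\begin{equation}\label{defect2}
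\|(\nabla-i\lambda e_2)v\|+\|(\nabla\Phi_j+\lambda e_1)v\|\lesssim\mathcal D.
\end{equation}

We now apply \eqref{comm} with the weight
\[
\Phi_j=-\lambda x_1+\psi+M|y|^2(1+|z|^2),\qquad\psi=\mu\Re(\varphi_j-\varphi)+\tau|z|^2.
\]
For $|z|\le1/4$, the Hessian of the last term is at least $M(|dy|^2+|y|^2|dz|^2)$. By \eqref{extremal},
\[
(\p_1^2+\p_2^2)\psi=\mu\Re\p_z(\alpha_j-\alpha)+4\tau\ge4\tau.
\]
In view of \eqref{defect2}, the Hessian of $\psi$ contributes
\[
4\lambda^2\int(\p_1^2\psi+\p_2^2\psi)|v|^2dx+\mathcal O(\mu\lambda\mathcal N\mathcal D+\mu\mathcal D^2),
\]
and the error here is $\mathcal O(\mathcal R^2)$. Since $|\p_1\Phi_j|\ge\lambda/2$ and $\Delta^2\Phi_j=\mathcal O(M)$, we conclude that
\[
\tau^{1/2}\lambda\|v\|+M^{1/2}\big(\|\nabla_yv\|+\lambda\|yv\|\big)\lesssim\mathcal R.
\]
The same argument applies to the $w_j^-$, with $z$ and $\bar z$ interchanged, by the second part of \eqref{extremal}. Returning to the $w_j$ and using $\mu M^{1/2}\ll\lambda$, we get
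\[
\tau^{1/2}\lambda(\mathcal N-\mathcal F)+M^{1/2}\mathcal E\lesssim\lambda\mathcal N+\mu\mathcal E+\lambda\mu\mathcal F.
\]
As $\mu\ll M^{1/2}$, this gives $\mathcal N\lesssim\mu\mathcal F$ when $\tau$ is large enough.
\end{proof}

\section{Construction of complex geometric optics solutions}\label{sec_cgo}

We begin with the analytic operator. Fix a point $x_0$ and a null vector $\zeta_0$ with $|\zeta_0|^2=2$ and $a(x_0,\zeta_0)\ne0$. Let $(p,\zeta)$ be close to $(x_0,\zeta_0)$, with $\zeta$ null and $|\zeta|^2=2$. We use the coordinates $(z,y)$ associated with $\zeta$ and centered at $p$.

\begin{prop}\label{prop_beam}
Let $P$ have analytic coefficients near $x_0$, and let $\alpha^m=a(x,\zeta)$. There are $\varepsilon>0$, a radius $\rho_0>0$ independent of $(p,\zeta)$, and an analytic solution $\varphi$ of $4\p_{\bar z}\varphi=\alpha$, with the following property. For large $\lambda$ there is a function $U=e^{\lambda z+\mu\varphi}b$ on $\{|z|,|y|<\rho_0\}$ such that, for all $\beta,\beta'$,
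\begin{align}
\big|\p_{x_1,x_2}^\beta\p_y^{\beta'}\big(b-\alpha^{(1-m)/2}e^{-2M|y|^2}\big)\big|&\lesssim\lambda^{-\varepsilon}M^{|\beta'|/2}e^{-3M|y|^2/2},\label{amp}\\
|\p^\beta PU|&\lesssim e^{-cM}e^{\lambda x_1-3M|y|^2/2}.\label{res}
\end{align}
\end{prop}

\begin{proof}
We complexify, treating $z$, $\tilde z=\bar z$ and $y$ as independent complex variables, and obtain $\varphi$ by integration in $\tilde z$. Write
\[
(4\lambda)^{-m}e^{-\lambda z}Pe^{\lambda z}=T_0+T_1,\qquad T_0=\p_{\tilde z}^m-(\mu\alpha/4)^m.
\]
Here $T_1$ is a sum, with bounded holomorphic coefficients, of the terms $(\Delta/\lambda)^i\p_{\tilde z}^{m-i}$ with $1\le i\le m$, the terms $\mu^m(\p/\lambda)^\beta$ with $1\le|\beta|\le k$, and $\mu^m/\lambda$.

Let $\mathsf e=\bar\alpha/|\alpha|$ at $p$. In a small complex neighborhood of $p$, we have $\Re(\mathsf e'\alpha)\ge\Re(\mathsf e'\alpha_j)$ for all $j$ and all directions $\mathsf e'$ close to $\mathsf e$. Fix a small $\delta>0$. In this neighborhood choose decreasing domains $O_j$, $j\ge0$, each a product of a ball in $(z,y)$ and a thin triangle in $\tilde z$ which opens from its vertex in the direction $\mathsf e$. We arrange that $\operatorname{dist}(O_{j+1},\p O_j)\ge c(j+1)^{-1-\delta}$ and that all $O_j$ contain a fixed neighborhood of the origin.

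Consider the fundamental solution $\mathsf k(\tilde z,\tilde z')$ of the Cauchy problem for $T_0$. If $\tilde z-\tilde z'$ points in a direction close to $\mathsf e$, then
\begin{equation}\label{cauchyfn}
|\p_{\tilde z}^i\mathsf k|\lesssim\min(|\tilde z-\tilde z'|,\mu^{-1})^{m-1-i}\,e^{\mu\Re(\varphi(\tilde z)-\varphi(\tilde z'))},\qquad0\le i<m.
\end{equation}
Indeed, in the diagonalizing frame $T_0$ becomes a first order system with matrix $\frac\mu4\operatorname{diag}(\alpha_j)+\mathcal O(1)$, and Gronwall's inequality applies. For $\mu|\tilde z-\tilde z'|\le1$ one then uses Taylor's formula.

Put $u_0=e^{\mu\varphi}\alpha^{(1-m)/2}e^{-2My\cdot y}$ and $f_0=-(T_0+T_1)u_0$. The factor $\alpha^{(1-m)/2}$ solves the first transport equation, so $T_0u_0=\mathcal O(\mu^{m-2})u_0$. With $\varepsilon=\min(\theta,1/2-\theta)$, this gives
\[
|f_0|\lesssim g\,|u_0|,\qquad g=\mu^{m-1}\lambda^{-\varepsilon}(1+M|y|^2)^m.
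\]
Let $u_{j+1}$ solve $T_0u_{j+1}=f_j$ on $O_j$, with zero Cauchy data at the vertex, and put $f_{j+1}=-T_1u_{j+1}$. Then $(T_0+T_1)(u_0+\dots+u_J)=-f_J$.

To estimate $f_J$ for $0\le J\le M$, we introduce
\begin{gather*}
H(y)=J^{1+\delta}+M^{1/2}+M|y|,\qquad\Lambda(y)=C_1(1+H^2/\lambda),\\
\varpi=|e^{\mu\varphi-2My\cdot y}|\exp\big(\Lambda(y)\Re(\bar{\mathsf e}(\tilde z-\tilde z_0))\big),
\end{gather*}
where $\tilde z_0$ is the vertex for $O_0$. We take $\delta$ so small that $M^{1+2\delta}\ll\lambda$. For large $\lambda$, the functions $\varpi,g,H,\Lambda$ change by bounded factors, independent of $C_1$, over distances $c/H$. Suppose that $|f_j|\le A\varpi g$ on $O_j$. By \eqref{cauchyfn},
\[
|\p_{\tilde z}^iu_{j+1}|\lesssim A\Lambda^{-1}(\mu+\Lambda)^{i+1-m}\varpi g,\qquad0\le i<m.
\]
If $j<J$, Cauchy's estimates show that each further derivative costs a factor $\mathcal O(H)$ on $O_{j+1}$. Hence
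\[
|f_{j+1}|\lesssim A\Big(\sum_{i=1}^m\Big(\frac{H^2}{\lambda\Lambda}\Big)^i+\frac{\mu H}{\lambda\Lambda}\Big)\varpi g\lesssim C_1^{-1}A\varpi g.
\]
For $C_1$ large, we obtain $|f_J|+\mu^{m-1}|u_{J+1}|\lesssim2^{-J}\varpi g$. Now $\Lambda\lesssim1+J^{2+2\delta}/\lambda+M^2|y|^2/\lambda$, where the last two terms are $o(J)$ and $o(M|y|^2)$. Therefore
\[
\mu^{1-m}|f_J|+|u_{J+1}|\lesssim\lambda^{-\varepsilon}(3/4)^J|e^{\mu\varphi-2My\cdot y}|\,e^{M|y|^2/10}.
\]
Let $U=e^{\lambda z}\sum_{j\le M}u_j$. The bounds \eqref{amp} and \eqref{res} follow from Cauchy's estimates, with radius $M^{-1/2}$ in $y$, and $\mu\ll M$.
\end{proof}

Next we carry these beams over to the second operator. Let $P_1$ have smooth coefficients on $\R^n$, and let $P_2=P_1+Q$. Here $Q$ has order at most $k$, and its coefficients belong to $C^L(\R^n)$ and are supported in $\overline\Omega$. We assume that
\begin{equation}\label{orth}
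\int_\Omega(Qu)v\,dx=0\quad\text{whenever }u,v\in H^{2m}(\Omega),\ P_1u=0,\ P_2^tv=0.
\end{equation}
Equality of the Cauchy data implies \eqref{orth}. Indeed, it gives a solution $\tilde u$ of $P_2\tilde u=0$ with $u-\tilde u\in H_0^{2m}(\Omega)$, and $Qu=P_2(u-\tilde u)$.

\begin{prop}\label{prop_transfer}
Assume \eqref{orth}, and let $B_0$ be a closed ball containing $\supp Q$. There are $C,N$ such that the following holds for large $\lambda$ and $r=\lambda^{2\theta-1}$. For every $U\in C^\infty(\R^n)$ there is $w\in C^{2m+1}(\R^n)$, supported in $B_0$, such that for all $x$,
\begin{align*}
|\p^\beta w(x)|&\le e^{C\lambda^{2\theta}}\|U\|_{C^N(B(x,2r))},&&|\beta|\le2m+1,\\
|\p^\beta(P_2w-QU)(x)|&\le e^{C\lambda^{2\theta}}\|P_1U\|_{C^N(B(x,2r))},&&|\beta|\le1.
\end{align*}
\end{prop}

\begin{proof}
Take balls with $\overline\Omega\cup B_0\subset X\Subset X_1\Subset X_2$. We write $m_\eta$ for any quantity of the form $\exp(C\langle\eta\rangle^{2\theta})$. In this proof $y$ denotes a point of $\R^n$.

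Let $P_1u=0$ in $X_1$. By Proposition \ref{prop_lin}, the operator $P_2:H_0^{2m}(X)\to L^2(X)$ is injective with closed range. The annihilator of the range consists of solutions of $P_2^tv=0$, and these lie in $H^{2m}(\Omega)$. Thus \eqref{orth} gives a unique $Eu\in H_0^{2m}(X)$ with $P_2Eu=Qu$. Letting $\eta\to\infty$ in Proposition \ref{prop_lin}, we see that $\supp Eu\subset B_0$. The same proposition and elliptic regularity give, for some $N$,
\begin{equation}\label{Ebound}
\|e^{-\eta\cdot x}Eu\|_{C^{2m+1}}\le m_\eta\|e^{-\eta\cdot x}u\|_{C^N(X)}.
\end{equation}

For each $\eta$ there is an operator $G_\eta$ on $L^2(X_2)$ such that
\[
P_1G_\eta=I,\qquad G_\eta P_1=I\text{ on }C_0^\infty(X_2),\qquad\|e^{-\eta\cdot x}G_\eta e^{\eta\cdot x}\|\le m_\eta.
\]
To see this, let $\Pi$ be the orthogonal projection onto $P_1H_0^{2m}(X_2)$ in the weighted $L^2$ space. Let $R$ be the right inverse of $P_1$ obtained by duality from Proposition \ref{prop_lin} for $P_1^t$. Then take $G_\eta=P_1^{-1}\Pi+R(I-\Pi)$.

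The kernel of $G_\eta-G_{\eta'}$ is annihilated by $P_1$ in $x$ and by $P_1^t$ in $y$, so it is smooth. If $|\eta-\eta'|\le1$, interior estimates in each variable bound each of its derivatives on $X_1\times X_1$ by $m_\eta e^{\eta\cdot(x-y)}$. The same bound holds for the kernel of $G_\eta$, locally off the diagonal. Put
\[
K_\eta(\cdot,y)=E\big((G_0-G_\eta)(\cdot,y)\big),\qquad y\in X_1.
\]
By \eqref{Ebound}, for $|\eta-\eta'|\le1$, $|\beta|\le2m+1$ and any fixed $\beta'$,
\begin{equation}\label{tele}
|\p_x^\beta\p_y^{\beta'}(K_\eta-K_{\eta'})|\le m_\eta e^{\eta\cdot(x-y)}.
\end{equation}
Since $2\theta<1$, for each unit vector $\omega$ the limit $K=\lim_{j\to\infty}K_{j\omega}$ exists on the set $\{\omega\cdot(y-x)>0\}$. It does not depend on $\omega$, as one sees by summing \eqref{tele} along the segment from $j\omega$ to $j\omega'$. So $K$ is defined for all $x\ne y$, it vanishes for $x\notin B_0$, and
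\[
P_{2,x}K=Q_xG_0(x,y),\qquad P_{1,y}^tK=0.
\]
Taking $\omega$ in the direction of $y-x$, we get for $|x-y|\ge r$ that
\begin{equation}\label{Kbound}
|\p_x^\beta K|\le\sum_{j\ge0}\exp(C\langle j\rangle^{2\theta}-jr)\le e^{C'\lambda^{2\theta}}.
\end{equation}

Let $\chi_x(y)=\chi((y-x)/r)$, where $\chi\in C_0^\infty(B(0,2))$ equals $1$ near $\overline{B(0,1)}$. Define
\[
w(x)=\int K(x,y)\,[P_1,\chi_x]U(y)\,dy.
\]
The first estimate follows from \eqref{Kbound}. Apply $P_2$ under the integral sign. The term in which no derivative falls on $\chi_x$ is
\[
\int Q_xG_0(x,y)\big(P_1(\chi_xU)-\chi_xP_1U\big)dy=QU(x)-\big(QG_0(\chi_xP_1U)\big)(x).
\]
In the remaining terms, $[P_1,\p_x^\beta\chi_x]U=P_1(U\p_x^\beta\chi_x)-(\p_x^\beta\chi_x)P_1U$, with $\beta\ne0$, is integrated against an $x$-derivative of $K$. The first summand contributes nothing, because $\p_x^\beta\chi_x$ vanishes near $y=x$ and $P_{1,y}^tK=0$. The second estimate now follows from \eqref{Kbound} and the interior regularity of $G_0$.
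\end{proof}

\section{Uniqueness in the interior}\label{sec_int}

This section is devoted to the following result. It is essential for Theorem \ref{thm1} that only a fixed number of derivatives of $Q$ is used.

\begin{prop}\label{prop_main}
Let $n\ge5$. Suppose that $P_1$ has analytic coefficients near $\overline\Omega$ and satisfies (G1) and (G2). Let $Q$ have order at most $k$, with coefficients in $C^L(\R^n)$ supported in $\overline\Omega$. If $P_1$ and $P_2=P_1+Q$ satisfy \eqref{orth}, then $Q=0$.
\end{prop}

Suppose that $Q\ne0$. Let $x_0$ be a point of $\supp Q$ farthest from the origin, and put $B_0=\{|x|\le|x_0|\}$ and $\nu=\nu(x_0)$. The coefficients of $Q$ and their derivatives up to order $L$ vanish at $x_0$. We write $a$ for the polynomial associated with $P_1$.

Let $\zeta_0\perp\nu$ be given by (G2), with $|\zeta_0|^2=2$. Along the curve $e^{it}\zeta_0$, the quantity $\bar\zeta\cdot\nabla_x\,a^{1/m}$ is multiplied by $e^{i\theta t}$. We may therefore assume that, for one root $\alpha$, it is negative at $(x_0,\zeta_0)$. By (G2), this root is extremal. It remains so for $(x,\zeta)$ near $(x_0,\zeta_0)$, and so does the corresponding root for $P_2$.

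Decompose
\[
Q=\sum_{l+2i\le k}q_{l,i}(x,\p)\Delta^i,
\]
where $q_{l,i}(x,\cdot)$ is a harmonic polynomial, homogeneous of degree $l$. Give $q_{l,i}$ the weight $l+(1+\theta)i$. Let $\omega_*$ be the largest weight of a term which does not vanish in a neighborhood of $x_0$. We denote the terms of weight $\omega_*$ by $q_i$, and their degrees by $l_i$. There are two cases.

If $\omega_*=k$, the only such term is $q_0=q_{k,0}$, and we put
\[
W_0(x,\zeta)=\int_0^1\big(a(x,\zeta)-tq_0(x,\zeta)\big)^{1/m-1}dt.
\]
Otherwise $\omega_*\le k-1+\theta$, and we put $W_i=\alpha^{i+1-m}$. In both cases $W_i$ is holomorphic in $\zeta$, and has the same $L$-jet at $x_0$ as $a^{\gamma_i}$, where $\gamma_i=(i+1-m)/m$. The function
\[
f(x,\zeta)=\sum_iq_i(x,\zeta)W_i(x,\zeta)
\]
is homogeneous in $\zeta$. We shall show that all the $q_i$ vanish near $x_0$, which is a contradiction.

\begin{lem}\label{lem_planes}
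Let $(p,\zeta)$ be close to $(x_0,\zeta_0)$, with $\zeta$ null and $|\zeta|^2=2$, and let $\Pi=p+\R\Re\zeta+\R\Im\zeta$. Then $\int_\Pi f(x,\zeta)g(z)\,dS=0$ for every entire function $g$.
\end{lem}

\begin{proof}
Fix a small $\rho$. The plane associated with $(x_0,\zeta_0)$ meets $B_0$ only at $x_0$. So for small $\rho'$ and $(p,\zeta)$ close enough to $(x_0,\zeta_0)$, we have $\mathcal T\cap B_0\subset\{|z|<\rho/4\}$, and all terms of weight larger than $\omega_*$ vanish on $\mathcal T$.

Let $U$ be the beam of Proposition \ref{prop_beam} for $P_1$, cut off outside a neighborhood of $\overline{\mathcal T}$, and let $w$ be given by Proposition \ref{prop_transfer}. Since $\lambda r=\lambda^{2\theta}\ll M$, on $\mathcal T$ we have
\begin{align*}
|\p^\beta w|&\le e^{C\lambda^{2\theta}}e^{\lambda x_1-3M|y|^2/2},&&|\beta|\le2m+1,\\
|\p^\beta(P_2w-QU)|+|\p^\beta P_1U|&\lesssim e^{-cM}e^{\lambda x_1-3M|y|^2/2},&&|\beta|\le1.
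\end{align*}
The Gaussian factor in \eqref{weight} is at most $e^{17M|y|^2/16}$. Hence these errors are $\mathcal O(e^{-cM})$ in the norm $\|\cdot\|_1$, and so are the errors caused by cutting off $U$ and $w$ in $\rho'/2<|y|<\rho'$.

\emph{The case $\omega_*=k$.} Let $\tilde\alpha=(a-q_0)^{1/m}$ be the extremal root for $P_2$, so that $\alpha-\tilde\alpha=f/m$. Put
\[
\Xi(z,y)=\frac1{4\pi}\int_{|z'|<\rho}\frac{(\alpha-\tilde\alpha)(z',y)}{z-z'}\,dS(z').
\]
Then $4\p_{\bar z}(\varphi-\Xi)=\tilde\alpha$. The function $\Xi(\cdot,0)$ is holomorphic for $|z|>\rho/4$ and vanishes at infinity. Suppose that it is not identically zero there. Then $\mathfrak m(t)=\max_{|z|=t}\Re\Xi(z,0)$ is positive and strictly decreasing for $t>\rho/4$.

Apply Proposition \ref{prop_carl} for $P_2$, with the phase $\varphi-\Xi$, to $\chi(U-w)$. Here $\chi\in C_0^\infty(\mathcal T)$ equals $1$ for $|z|\le3\rho/4$, $|y|\le\rho'/2$. For $|z|>\rho/4$ we have $w=0$ and
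\[
e^\Phi|U|=e^{\mu\Re\Xi+M|y|^2(1+|z|^2)}|b|.
\]
Using \eqref{amp} and $\mu^2\ll M$, we obtain
\[
\lambda^{-C}e^{\mu\mathfrak m(\rho/2)}\lesssim\lambda^Ce^{\mu\mathfrak m(3\rho/4)},
\]
which is false for large $\lambda$. So $\Xi(z,0)=0$ for large $z$. Expanding in powers of $1/z$ gives the claim.

\emph{The case $\omega_*<k$.} Now $P_1$ and $P_2$ have the same roots on $\mathcal T$. On amplitudes satisfying \eqref{amp}, the operators $\nabla$ and $\Delta$, conjugated by $e^{\lambda z+\mu\varphi}$, act to leading order as multiplication by $\lambda\zeta$ and $\lambda\mu\alpha$. Hence
\begin{equation}\label{QU}
QU=\lambda^{\omega_*}e^{\lambda z+\mu\varphi}\Big(\alpha^{(1-m)/2}e^{-2M|y|^2}\sum_iq_i(x,\zeta)\alpha^i+o(1)e^{-3M|y|^2/2}\Big),
\end{equation}
and $\|QU\|_1\lesssim\lambda^{\omega_*}M^{-(n-2)/4}$ on $\mathcal T$. Proposition \ref{prop_carl} for $P_2$, applied to $w$ cut off in $y$, gives
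\[
\|w\|_0\lesssim\mu\lambda^{\omega_*-k}M^{-(n-2)/4}.
\]
Let $0\le\chi\in C_0^\infty(\R^{n-2})$ be nonzero, and put
\[
v=e^{-\lambda z-\mu\varphi}\alpha^{(1-m)/2}g(z)\chi(M^{1/2}y).
\]
The eikonal equation and the first transport equation for $P_2^t$ are satisfied. The remaining terms in $P_2^tv$ have relative size
\[
\lambda^k\,\mathcal O\Big(\frac1{\mu^2}+\frac{M}{\lambda\mu}+\frac{M^{1/2}}\lambda\Big)=o(\lambda^k/\mu).
\]
So $\|e^{-\Phi}P_2^tv\|=o(\lambda^k\mu^{-1}M^{-(n-2)/4})$ on $\mathcal T$, and
\[
\int_{\mathcal T}(QU)v\,dx=\int_{\mathcal T}w\,P_2^tv\,dx+\mathcal O(e^{-cM})=o(\lambda^{\omega_*}M^{-(n-2)/2}).
\]
By \eqref{QU}, the left hand side divided by $\lambda^{\omega_*}M^{-(n-2)/2}$ tends to a positive multiple of $\int_\Pi fg\,dS$.
\end{proof}

The transform in Lemma \ref{lem_planes} is not elliptic, since its principal symbol annihilates all multiples of $\zeta\cdot s$. The next lemma shows that the weights $W_i$ detect these multiples. We write $\mathsf X=\zeta\cdot\nabla_x$.

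\begin{lem}\label{lem_alg}
Let $s\ne0$ and $\Im s\in\R\nu$. Let $r_{ij}(\zeta)$, $0\le j\le l_i$, be homogeneous polynomials of degree $l_i-j$. Suppose that, for some branch of $a^{1/m}$,
\[
\mathsf T(r)(\zeta):=\sum_{i,j}(-1)^jr_{ij}(\zeta)\,\mathsf X^jW_i(x_0,\zeta)
\]
vanishes on a nonempty open subset of $V_s$. Then every $r_{ij}$ vanishes on $V_s$.
\end{lem}

\begin{proof}
We have $\mathsf T(r)=\sum_ia^{\gamma_i}\mathsf R_i$ with $\mathsf R_i$ rational. Continue this relation analytically to a point of $V_s$ at which $a$ is a local coordinate; such a point exists by (G1). The $\gamma_i$ are distinct modulo $1$, so each $\mathsf R_i$ vanishes on $V_s$.

Fix $i$, and suppose that $j$ is the largest index with $r_{ij}\not\equiv0$ on $V_s$. Clearly $j\ge1$. Then $l_i\ge1$, which forces $i<m-1$, and so $-1<\gamma_i<0$. We have
\[
\mathsf X^j(a^{\gamma_i})=a^{\gamma_i-j}\big(\gamma_i(\gamma_i-1)\cdots(\gamma_i-j+1)(\mathsf Xa)^j+a\cdot\text{polynomial}\big).
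\]
Therefore $a$ divides $r_{ij}(\mathsf Xa)^j$ on $V_s$. By (G1), the divisor of $r_{ij}$ contains that of $a$. This is impossible, since $\deg r_{ij}<k$.
\end{proof}

Let $\mathcal A_l$ be the space of forms of degree $l$ modulo $\zeta\cdot\zeta$, which we identify with the harmonic forms. Let $\mathcal B_l(s)$ be the orthogonal complement of $(\zeta\cdot s)\mathcal A_{l-1}$ in $\mathcal A_l$, for a fixed Hermitian product. This space depends smoothly on $s\ne0$, restriction to $V_s$ is injective on it, and
\begin{equation}\label{dec}
\mathcal A_l=\bigoplus_{j=0}^l(\zeta\cdot s)^j\mathcal B_{l-j}(s).
\end{equation}

Let $d(x)=\nu\cdot(x_0-x)$, which is nonnegative on $B_0$. For small $\delta>0$, let $\chi_\delta$ be a smooth function of $d$, equal to $1$ for $d\le\delta$ and to $0$ for $d\ge2\delta$. Then $\chi_\delta q_i$ is supported in $B(x_0,\rho_\delta)$, with $\rho_\delta=\mathcal O(\delta^{1/2})$. For $[\zeta]\in V_s$ and $\Im s=\tau\nu$, $\tau\ge0$, put
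\[
F(s,\zeta)=\int e^{-is\cdot(x-x_0)}\chi_\delta(x)f(x,\zeta)\,dx.
\]
If $\zeta$ stays in a compact set where $a(x_0,\zeta)\ne0$ and $\delta$ is small, this is defined and bounded for each branch of $a^{1/m}$, and is holomorphic in $(s,\zeta)$.

The exponential has modulus $e^{-\tau d}$ and is holomorphic in $z$ on each plane $\Pi$. Suppose that $[\zeta]$ is near $[\zeta_0]$, and so close to $V_\nu$ that $d$ varies by less than $\delta/2$ on every $\Pi\cap B_0$. By Lemma \ref{lem_planes} and homogeneity, the planes meeting $B_0\cap\{d<\delta/2\}$ contribute nothing to $F$. So for such $\zeta$, on the branch continued from the extremal root,
\begin{equation}\label{small}
|F(s,\zeta)|\lesssim e^{-\tau\delta/2}.
\end{equation}
We now extend this decay to enough directions $\zeta$.

\begin{lem}\label{lem_cont}
There are $C_0>0$ and a compact set $\mathcal Z$ of null vectors on which $a(x_0,\cdot)\ne0$, with the following property. For each $s\ne0$ with $\Im s=\tau\nu$, $\tau\ge0$, there are at most $C_0$ vectors $\zeta_p\in\mathcal Z$ with $[\zeta_p]\in V_s$, each with a branch of $a^{1/m}$, such that
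\begin{equation}\label{inj}
\sum_{i,j}|r_{ij}|\le C_0\sum_p|\mathsf T(r)(\zeta_p)|\qquad\text{for all }r_{ij}\in\mathcal B_{l_i-j}(s),
\end{equation}
and such that $|F(s,\zeta_p)|\le C_\delta e^{-c_\delta\tau}$ for all small $\delta$, with $c_\delta>0$.
\end{lem}

\begin{proof}
Write $s=\Lambda(\sigma\omega+t\nu)$, where $\Lambda>0$, $\omega\perp\nu$ is a real unit vector, $\sigma\ge0$, $\Im t\ge0$ and $\sigma^2+|t|^2=1$. By compactness, it suffices to treat $(\sigma,\omega,t)$ near a given point $(\sigma_0,\omega_0,t_0)$.

Let $e,e'\in\C^n$ be orthogonal to $\omega$ and $\nu$, with $e\cdot e=e'\cdot e'=1$ and $e\cdot e'=0$. Since $n-2\ge3$, these pairs form a connected complex manifold. The vector
\[
\zeta(t)=t(\omega+ie)+\sigma(-\nu+ie')
\]
is null and orthogonal to $\sigma\omega+t\nu$. As $(e,e')$ varies, $[\zeta(t_0)]$ covers a Zariski dense subset of $V_{\sigma\omega+t_0\nu}$, and $[\zeta(\infty)]=[\omega+ie]$ covers a dense subset of $V_\nu$. For $(\sigma,\omega)=(\sigma_0,\omega_0)$ we may thus choose $(e,e')$ with $[\zeta(\infty)]$ as close to $[\zeta_0]$ as we wish, and with $a(x_0,\zeta(t_0))\ne0$.

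The polynomial $t\mapsto a(x_0,\zeta(t))$ has finitely many zeros. Choose a simply connected domain $O$ in the upper half-plane whose closure avoids them, and which contains all points of the half-plane near $t_0$ and near $\infty$. Continue the extremal root from $\infty$ to $O$. The same domain serves for all nearby $(\sigma,\omega,e,e')$. The function
\[
t\longmapsto F\big(\Lambda(\sigma\omega+t\nu),\,\zeta(t)/(t+i)\big)
\]
is holomorphic and bounded in $O$, uniformly in $\Lambda$. By \eqref{small}, it is $\mathcal O(e^{-\Lambda\delta/2})$ on a closed disc in $O$, far from the origin, which depends only on $\delta$. Near $t_0$, the harmonic measure of this disc is at least a constant times $\Im t$. The two constants theorem therefore gives the bound $C_\delta e^{-c_\delta\Lambda\Im t}=C_\delta e^{-c_\delta\tau}$ for $t$ near $t_0$.

As $(e,e')$ ranges over a small open set, the points $[\zeta(t_0)]$ fill a set with nonempty interior in $V_{\sigma_0\omega_0+t_0\nu}$. By Lemma \ref{lem_alg}, finitely many of them give \eqref{inj} at $(\sigma_0,\omega_0,t_0)$. The inequality persists nearby, by continuity.
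\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop_main}]
Let $\tau\ge1$ and $s=\xi+i\tau\nu$, $\xi\in\R^n$. Put $h_i=e^{-\tau d}\chi_\delta q_i$, a function with values in $\mathcal A_{l_i}$. We take Fourier transforms with $x_0$ as the origin. By \eqref{dec},
\[
\hat h_i(\xi)=\sum_j(i\zeta\cdot s)^jr_{ij}(\xi),\qquad r_{ij}(\xi)=\mathsf M_{ij}(s)\hat h_i(\xi)\in\mathcal B_{l_i-j}(s),
\]
where $\mathsf M_{ij}$ is smooth and positively homogeneous of degree $-j$ in $s$. Let $R_{ij}$ be the inverse Fourier transform of $r_{ij}$, and put
\[
Z=\sup_\xi\sum_{i,j}|r_{ij}(\xi)|<\infty.
\]
Then $|\hat h_i|\lesssim|s|^kZ$, and $h_i=\sum_j(\mathsf X-\tau\zeta\cdot\nu)^jR_{ij}$.

Write $\rho=\rho_\delta$. We have $|\p_\xi^\beta\mathsf M_{ij}|\lesssim(|\xi|+\tau)^{-|\beta|}$. So for $|x|\ge\rho$, the convolution kernel of $\mathsf M_{ij}$ and its derivatives are $\mathcal O_{\rho,N}(\tau^{-N}|x|^{-N})$ for every $N$. Since $h_i$ is supported in $B(x_0,\rho)$, it follows that
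\begin{equation}\label{pseudo}
\|R_{ij}\|_{L^1(|x-x_0|>2\rho)}\le C_\delta\tau^{-1}Z.
\end{equation}

Let $\psi(x)=\psi_0((x-x_0)/\rho)$, where $\psi_0\in C_0^\infty(B(0,3))$ equals $1$ on $B(0,2)$. For $\zeta=\zeta_p$, integration by parts and $\zeta\cdot s=0$ give
\[
F(s,\zeta)=\sum_{i,j}(-1)^j\int e^{-i\xi\cdot(x-x_0)}R_{ij}(x,\zeta)\,\mathsf X^j(\psi W_i)\,dx.
\]
Split
\[
\mathsf X^j(\psi W_i)=\mathsf X^jW_i(x_0,\zeta)+\psi\big(\mathsf X^jW_i-\mathsf X^jW_i(x_0,\zeta)\big)+\mathsf r_{ij}.
\]
The first terms contribute $\mathsf T(r(\xi))(\zeta)$. By scaling, the Fourier transform of each second term has $L^1$ norm at most $C\rho$, with $C$ independent of $\delta$. These terms therefore contribute at most $C\rho Z$. Finally, $\mathsf r_{ij}$ is bounded and vanishes on $B(x_0,2\rho)$, so \eqref{pseudo} applies to it. Lemma \ref{lem_cont} now gives
\[
Z\le C_\delta e^{-c_\delta\tau}+(C\rho_\delta+C_\delta\tau^{-1})Z.
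\]
Fix $\delta$ so small that $C\rho_\delta<1/4$. Then $Z\lesssim e^{-c_\delta\tau}$ for large $\tau$, and hence
\[
\|e^{-\tau d}\chi_\delta q_i\|_{H^{-k-n}}\lesssim\tau^ke^{-c_\delta\tau}.
\]
Pair this with $e^{\tau d}$ times a test function supported in $\{d<c_\delta\}$, and let $\tau\to\infty$. We find that $\chi_\delta q_i=0$ in $\{d<c_\delta\}$. Thus every $q_i$ vanishes near $x_0$, contrary to the choice of $\omega_*$.
\end{proof}

\section{Boundary reconstruction and proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec_bdry}

\begin{prop}\label{prop_bdry}
Let $\mathcal L_1,\mathcal L_2\in\mathcal P_k$ have the same Cauchy data. Then the coefficients of $Q=P_2-P_1$ vanish to infinite order on $\p\Omega$.
\end{prop}

\begin{proof}
In boundary normal coordinates $(x',t)$, write $Q=\sum q_\beta\p^\beta$. Suppose that the $q_\beta$ are not all flat at $t=0$. Let $d$ be the largest value of $|\beta|-j$ for which $\p_t^jq_\beta|_{t=0}\not\equiv0$. Put $c_\beta=\p_t^{|\beta|-d}q_\beta|_{t=0}$ when $|\beta|\ge d$, and $c_\beta=0$ otherwise.

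Let $\eta\in\R^{n-1}\setminus\{0\}$, with length $|\eta|$ in the boundary metric, let $\chi(x')$ be a cutoff function, and let $0\le i<m$. The operator $(\p_T^2-|\eta|^2)^m$ maps the space of functions $e^{-T|\eta|}\times(\text{polynomial in }T)$ onto itself. The usual boundary layer construction therefore gives approximate solutions of $P_1u=0$,
\[
u=e^{i\lambda x'\cdot\eta-\lambda t|\eta|}\Big(\chi(x')(\lambda t)^i+\sum_{1\le l\le N'}\lambda^{-l}p_l(x',\lambda t)\Big),
\]
where the $p_l$ are polynomials in $\lambda t$. After a cutoff in $t$, the errors are $\mathcal O(\lambda^{-N})$ for any prescribed $N$. They can be removed, since $P_1$ is onto. Construct a solution $v$ of $P_2^tv=0$ in the same way, with $-\eta$ and $(\lambda t)^j$, $0\le j<m$.

Insert $u$ and $v$ in \eqref{orth}, multiply by $\lambda^{1-d}$ and let $\lambda\to\infty$. Since $\chi$ is arbitrary, we find at each $x'$ that the function
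\[
H(\mathsf a,\mathsf b,\eta)=\sum_\beta c_\beta(i\eta)^{\beta'}(-\mathsf a)^{\beta_n}(\mathsf a+\mathsf b)^{d-|\beta|-1}
\]
satisfies $\p_{\mathsf a}^i\p_{\mathsf b}^jH=0$ at $\mathsf a=\mathsf b=|\eta|$, for all $i,j<m$.

Fix a unit covector $\omega$, and put $h(\mathsf a,\rho)=H(\mathsf a,1-\mathsf a,\rho\omega)$. This is a polynomial of degree at most $k\le2m-2$. Near $\mathsf a=\rho=1/2$, it belongs to the ideal of analytic functions generated by $A^m$ and $B^m$, where $A=\mathsf a^2-\rho^2$ and $B=(1-\mathsf a)^2-\rho^2$ are local coordinates. Replacing $\omega$ by $-\omega$, we see that $h(\mathsf a,-\rho)$ belongs to the same ideal. Write $h=h_0(\mathsf a,\rho^2)+\rho h_1(\mathsf a,\rho^2)$. Then $h_0$ and $h_1$ belong to the ideal. As $B-A=1-2\mathsf a$, they are linear combinations of the monomials $A^i(B-A)^j$ with $2i+j\le2m-2$.

Consider a nonzero homogeneous part, of degree $e$ in $(A,B)$, of $h_0$ or $h_1$. It belongs to the ideal, so $e\ge m$, and it contains at most $2(e-m+1)$ monomials in $A$ and $B$. By the nonvanishing of a Vandermonde determinant, it vanishes on $A=B$ to order at most $2(e-m)+1$. On the other hand, $i+j=e$ and $2i+j\le2m-2$ imply $j\ge2(e-m)+2$. This is a contradiction. Hence $h=0$ for all $\omega$, and all $c_\beta$ vanish, contrary to the choice of $d$.
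\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{prop_bdry}, the extension of $Q$ by zero is smooth on $\R^n$. Since \eqref{orth} holds, Proposition \ref{prop_main} gives $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $j\ge1$, let $\mathcal K_j$ be the set of operators $Q$ of order at most $k$ whose coefficients are supported in $\overline\Omega$, have $C^{L,1}(\R^n)$ norm at most $j$, and have maximum modulus at least $1/j$. This set is compact in $C^L$. Let $\mathcal F_j$ be the set of $\mathcal L_1\in\mathcal P_k$ such that $P_1$ and $P_1+Q$ satisfy \eqref{orth} for some $Q\in\mathcal K_j$.

We claim that $\mathcal F_j$ is closed. Let $P_1^l\to P_1$ in $C^\infty$, and let $Q^l\to Q$ in $C^L$ along a subsequence. Since $P_1$ is onto, the operators $P_1^l:H^{2m}(\Omega)\to L^2(\Omega)$ have uniformly bounded right inverses for large $l$. So every solution of $P_1u=0$ is a limit in $H^{2m}(\Omega)$ of solutions of $P_1^lu^l=0$. The same holds for $(P_1^l+Q^l)^t$. Thus \eqref{orth} passes to the limit, which proves the claim.

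By Proposition \ref{prop_main}, the set $\mathcal F_j$ contains no operator with polynomial coefficients satisfying (G1) and (G2). Such operators are dense, by Proposition \ref{prop_gen} below. Hence $\mathcal G=\mathcal P_k\setminus\bigcup_j\mathcal F_j$ is a dense $G_\delta$ set, by Baire's theorem. If $\mathcal L_1\ne\mathcal L_2$ have the same Cauchy data, then Proposition \ref{prop_bdry} shows that $P_2-P_1\in\mathcal K_j$ for some $j$. Therefore $\mathcal L_1\notin\mathcal G$.
\end{proof}

\appendix

\section{Density of the assumptions (G1) and (G2)}\label{app}

\begin{prop}\label{prop_gen}
Let $n\ge5$ and $k\ge4$. The operators with polynomial coefficients which satisfy (G1) and (G2) are dense in $\mathcal P_k$.
\end{prop}

\begin{proof}
Polynomials are dense in $C^\infty(\overline\Omega)$. Given a polynomial $a^0(x,\zeta)$, consider $a=a^0+b_0(\zeta)+\sum_jx_jb_j(\zeta)$, where the $b_j$ are forms of degree $k$. For fixed $x$, the map $b\mapsto(a,\nabla_xa)|_x$ is an affine bijection onto the space of $1$-jets. Both conditions are semialgebraic in $(x,s,b)$. The parameters $(x,s/|s|)$ in (G1) range over a set of real dimension $2n$, while (G2) depends only on $x$. It is therefore enough to show that, for fixed $(x,s)$, the jets violating (G1) have complex codimension greater than $n$, and that among the others those violating (G2) have real codimension greater than $n$. Almost every $b$ then satisfies both conditions for all $x\ne0$.

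We use that an irreducible projective variety of dimension $d$ imposes at least $\binom{l+d}{d}$ linear conditions on forms of degree $l$. For a quadric of dimension $d$, the number is $\binom{l+d}{d}+\binom{l-1+d}{d}$.

The forms of degree $k$ which have no zero component of multiplicity one on $V_s$, including those vanishing identically there, form a closed algebraic cone. Let $\ell$ be a generic linear form. Then $V_s\cap\{\ell=0\}$ is an irreducible quadric of dimension $n-4$. Let $\mathcal V$ be a maximal space of forms of degree $k-1$ whose restriction to this quadric is injective. The space $\ell\mathcal V$ meets the cone only at $0$. So the codimension of the cone is at least
\[
\dim\mathcal V\ge\binom{n-1}3+\binom{n-2}2>n.
\]

Now fix $a\not\equiv0$ on $V_s$. Its divisor has finitely many components, each of dimension $n-4$. As $\nabla_xa$ varies, $\zeta\cdot\nabla_xa$ runs through all forms of degree $k+1$. Its vanishing on one component imposes at least $\binom{k+n-3}{n-4}\ge\binom{n+1}5>n$ linear conditions. This settles (G1).

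Finally, fix $a\not\equiv0$ on $V_\nu$. The forms of degree $k$ on $V_\nu$ make up a space of dimension at least $\binom{n+1}4\ge2n+2$. The pairs $([\zeta],[\bar\zeta])$ are Zariski dense in $V_\nu\times V_\nu$. We can therefore choose successively $n+1$ such pairs $(\zeta_p,\bar\zeta_p)$, at which $a\ne0$, so that the $2n+2$ evaluation functionals are independent. The numbers $\bar\zeta_p\cdot\nabla_xa(x,\zeta_p)$ and $\zeta_p\cdot\nabla_xa(x,\bar\zeta_p)$ are then independent linear functions of $\nabla_xa$. If (G2) fails, then $\mathfrak c(x,\zeta_p)=\mathfrak c(x,\bar\zeta_p)$ for every $p$. These equations define a set of real codimension $n+1$.
\end{proof}

\end{document}
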